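# Effect of particle packing on the permeability of latex films: the least permeable arrangement

Claude

*Autonomous unpublished manuscript*

**Abstract**

Water crosses a latex film through the voids left between its particles. Experiments and simulations on particular films indicate that weak repulsion and ordered packing give the best barrier. In this contribution the question is treated for all arrangements of equal particles. Let $d$ be the closest approach of the centres, $R$ the radius from which water is excluded, and $s=1-\sqrt3R/d>0$. It is proved that the relative diffusivity of the film is at least $s^2$ in every direction. For all sufficiently small $s$, that is, close to pore closure, the exact minimum of the orientation-averaged diffusivity is found. It is attained only by the face-centred cubic (fcc) lattice and equals $(6/\pi)s^{3/2}[1+O(s)]$. Any density of defects, including stacking faults, raises it by a proportional amount.

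## 1. Introduction

A latex becomes a coating when water evaporates and the polymer particles pack, deform and coalesce [1]. Until the voids between them close, they provide a path for water and ions towards the substrate.

Reyes-Mercado, Rodríguez-Gómez and Duda [2] studied this path in films containing acrylic acid (AA). They represented the AA content by the exponent of a soft repulsion and compared simulated films with permeability and capacitance measurements. They concluded that the barrier properties are governed mainly by the morphology, with stronger repulsion or faster drying giving more open films. Their evidence concerns a few compositions and drying rates. It does not say how good a barrier a given repulsion allows, or which morphology provides it.

The theory of heterogeneous media does not answer this either. For impermeable particles the Hashin–Shtrikman lower bound and its higher-order refinements are zero, and the security-sphere bounds vanish when the particles touch [3, 4]. Positivity of the diffusivity for packings of hard balls goes back to Zhikov (see [5]). Overlapping spheres have been used as a model of consolidation [6], their voids have been mapped onto the Voronoi network [7], and the conductance of a single neck is known to scale as the power 3/2 of its width [8]. Network approximations and optimal arrangements have been studied for the opposite case of perfectly conducting particles [9, 10]. I know of no earlier result that identifies the least permeable arrangement of insulating spheres in three dimensions.

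In this work, trial fluxes are constructed for an arbitrary arrangement. They first give an explicit lower bound for every degree of overlap at which the pores must remain open (Theorem 1). They are then used to prove that the fcc lattice is the unique least permeable arrangement near pore closure (Theorem 2). Finally, the results are related to the AA content and the drying rate. No experiments or simulations are reported.

## 2. Model description

The bulk of the film is represented by a periodic set $X$ of centres, with any number $N$ of them in a period cell $Q$. By enlarging $Q$, all periods are taken longer than $100d$. No two centres are closer than $d$, which is the unit of length. The permeant is excluded from the balls of radius $R$ around the centres. These balls may overlap, and the rest of space is the pore. We write

$$r_0=1/\sqrt3,\qquad s=1-\sqrt3R,\qquad \delta=r_0-R=s/\sqrt3 .$$

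Hard spheres in contact have $s=0.134$. At $s=0$ the opening between three mutually nearest particles closes and the fcc lattice is sealed. We assume $s>0$.

The effective diffusivity tensor $K$, relative to the free pore fluid, is given by Thomson's principle [4, 5]:

$$j\cdot K^{-1}j=\min\frac1{|Q|}\int_Q|J|^2 .\tag{1}$$

The minimum is over *admissible* fluxes (periodic, divergence-free and zero in the balls) with mean $j$. The vapor permeability and the ionic conductivity of the pore are both proportional to $K$. Taking three orthogonal loadings as the columns of a matrix flux $J$ with mean $I$, and calling $W=\int_Q|J|^2$ its energy, we have

$$\frac1{\bar K}:=\frac13\operatorname{tr}K^{-1}=\min\frac{W}{3|Q|}.\tag{2}$$

Thus $\bar K$ is the harmonic mean of the principal diffusivities. For an isotropic film it is the diffusivity itself.

Each cell $a$ of the Delaunay tessellation of $X$ is dual to a Voronoi vertex $v_a$. A face $f$ between cells $a$ and $b$ has area $A_f$, circumradius $r_f$ and unit normal $n_f$ from $a$ to $b$. It is dual to the Voronoi edge $v_b-v_a=\ell_fn_f$. Let $J$ be periodic and divergence-free, with net flux $F_f$ through $f$. Applying the divergence theorem to $(p-v_a)\otimes J$ in each cell and adding gives

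$$\int_QJ=\sum_f\ell_fn_fF_f,\qquad\text{in particular}\qquad\sum_f\ell_fA_f\,n_fn_f^T=|Q|\,I.\tag{3}$$

For any point $p$ and any $k$ centres, Blichfeldt's inequality reads

$$\sum_i|p-x_i|^2\ge\frac1k\sum_{i<j}|x_i-x_j|^2\ge\frac{k-1}2 .\tag{4}$$

With $k=3$ it shows that $r_f\ge r_0$.

We call $X$ *saturated* if no further centre can be added. The Delaunay circumradii are then below 1, so $A_f$, $\ell_f$ and the number of faces at a particle are bounded.

The following known results are used.

**(A)** The Kepler bound $N/|Q|\le\sqrt2$ holds, with equality for fcc [11].

**(B)** Among points of the unit sphere at mutual distances at least 1, at most 24 pairs are at distance 1. Equality holds only for the vertices of a cuboctahedron or a twisted cuboctahedron, the neighbour shells of fcc and of hexagonal close packing (hcp) [12, 13].

**(C)** The tetrahedron and octahedron are infinitesimally rigid [14]. Hence a nearly regular one with edges $1+O(e)$ lies within $O(e)$ of a regular one.

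**(D)** On a connected bounded Lipschitz domain, a function $g\in L^2$ with zero integral is the divergence of a field that vanishes outside the domain and has $L^2$ norm at most $C\|g\|$. The field is the gradient of a Neumann solution, and $C$ is the Poincaré constant.

Below, $c$, $C$ and the error terms are independent of $X$ and $N$, and $o(1)$ refers to $\delta\to0$.

## 3. Trial fluxes

In this section $X$ is saturated and $\delta$ is small.

**Throats.** Fix a small absolute constant $z_0$ and put $\eta=z_0^2$. A Delaunay face with $e_f:=r_f-r_0\le\eta$ is called a *throat*. It is a triangle with sides $1+O(e_f)$, because each side is at least 1 and the three central angles add up to $2\pi$.

Take coordinates $w$ in its plane and $z$ along its normal, with origin at the circumcentre. The vertices are $r_fu_i$ with $|u_i|=1$. Put

$$h(z)=r_f-\sqrt{R^2-z^2}=\delta+e_f+\frac{z^2}{2R}+O(z^4),$$

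where the last term is nonnegative.

The *channel* of $f$ is the part of the pore with $|w|<1/20$ and $|z|<3z_0$. By (4) with $k=4$, every other centre is at least 0.7 from the origin. The channel is therefore bounded by three balls only, and is described by

$$w\cdot u_i<h+\frac{|w|^2-h^2}{2r_f},\qquad i=1,2,3 .$$

Since $\max_i w\cdot u_i\ge0.45|w|$, it satisfies $|w|\le3h$. Its cross-section contains the triangle $h\Delta_f$, where $\Delta_f=\{w:w\cdot u_i<1\text{ for all }i\}$, and has area

$$S(z)\le|\Delta_f|\,h^2(1+Ch),\qquad|\Delta_f|=3\sqrt3+O(e_f).\tag{5}$$

The vertices of $f$ are, by a fixed margin, the three centres nearest to any point of the channel. Hence different channels are disjoint, the axis belongs to the Voronoi edge dual to $f$, and all other Voronoi edges stay away.

The part $|z|<z_0$ is called the *inner channel*. The parts $Z^\pm$ with $z_0<\pm z<2z_0$ are uniformly bi-Lipschitz images of a cylinder, so (D) holds in them with a uniform constant. Let $\chi(z)$ be 1 for $|z|\le z_0$, 0 for $|z|\ge2z_0$ and linear in between. With $A_0=\sqrt3/4$, define

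$$\omega=\int_{-\infty}^{\infty}\frac{dz}{3\sqrt3\,(\delta+z^2/2r_0)^2}=\frac{\pi\sqrt2}{6}s^{-3/2},\qquad E=A_0^2\omega,\qquad q_f=\Big(\frac{\delta}{\delta+e_f}\Big)^{3/2}.\tag{6}$$

**Lemma 1.** *Let bounded periodic currents $F_f$ on the Voronoi edges obey Kirchhoff's law. There is an admissible flux*

$$J=B+\sum_{\rm throats}H_fF_f\qquad\text{with}\qquad\int_QJ=\sum_f\ell_fn_fF_f .$$

*The field $B$ is bounded and vanishes in the inner channels. The field $H_f$ lies in the channel of $f$ and carries unit flux through it. Its energy on either side of $z=0$ is at most $q_f\omega/2+C\delta^{-1/2}$, of which only $O(1)$ lies outside the inner channel.*

*Proof.* Regard the currents as line currents, and delete the segment $|z|<3z_0/2$ in each throat. What remains is at least $r_0+\eta$ from every centre. Convolve it with a fixed smooth kernel of radius $\eta/2$. This gives a bounded field $B$ in the pore, with a sink in each $Z^-$ and a source in each $Z^+$.

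In each throat take the field

$$\frac{\chi(z)}{|\Delta_f|h^2}\Big(\frac{h'}{h}w,\ 1\Big)\quad\text{for }w\in h\Delta_f,$$

and zero elsewhere. It is tangent to the walls of this horn and divergence-free for $|z|<z_0$. It has a bounded unit source in $Z^-$ and a bounded unit sink in $Z^+$. By (D), corrections of energy $O(1)$ in $Z^\pm$ give a field $H_f$ such that $H_fF_f$ cancels the divergence of $B$ there.

The field $H_fF_f$ differs from the convolved deleted segment by a divergence-free field of compact support. Such a field has zero integral, so the mean is as stated.

Finally $|h'w/h|\le C|z|$, so the energy on one side is at most

$$\int_0^{2z_0}\frac{1+Cz^2}{|\Delta_f|h^2}\,dz+C\le\frac{q_f\omega}2+C\delta^{-1/2}.$$

Here we used $e_f(\delta+e_f)^{-3/2}\le\delta^{-1/2}$. ∎

The *uniform currents* $F_f=A_fn_f^T$ obey Kirchhoff's law because the Delaunay cells are closed. By (3) they have mean $I$. Since $A_f=A_0+O(e_f)$ in a throat, they give

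$$W\le E\sum_{\rm throats}q_f+CN\delta^{-1/2}.\tag{7}$$

**The fcc lattice.** Per particle, fcc has two tetrahedra, one octahedron and eight faces. Every face is a throat with $e_f=0$. Let $J^0$ be the exact minimizer in (2). Let $W_a$ be its energy in a cell $a$, and $W_0$ its energy per particle.

**Lemma 2.** *The net flux of $J^0$ through each face is $A_0n_f^T$. Its energy is $E/2+O(\delta^{-1/2})$ in each inner half-channel, and $O(\delta^{-1/2})$ per cell elsewhere. Consequently $W_0=8E+O(\delta^{-1/2})$ and*

$$K_{\rm fcc}=\frac{3}{\sqrt2\,W_0}=\frac6\pi s^{3/2}[1+O(s)].\tag{8}$$

*Proof.* The minimizer is unique and so has the symmetries of the lattice. The threefold axis of a face forces its net flux to be $\alpha n_f^T$. All faces are equivalent, so (3) gives $\alpha=A_0$.

By the Cauchy–Schwarz inequality and (5), each inner half-channel has energy at least

$$A_0^2\int_0^{z_0}\frac{dz}{S(z)}\ge\frac E2-C\delta^{-1/2}.$$

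There are sixteen of them per particle, while (7) gives $W_0\le8E+C\delta^{-1/2}$. All the statements follow. ∎

The error in (7) is proportional to $N$, so it could hide the effect of a few defects in a large crystal. To prove exact optimality, $J^0$ itself has to be carried over to the slightly strained regions of $X$.

**Lemma 3.** *Suppose that near a tetrahedron or octahedron $a$ the set $X$ is within $o(1)$ of an fcc lattice, and that the faces of $a$ are throats with $e_a:=\max e_f\le\delta/20$. Then the pore in $a$ carries a divergence-free matrix flux of energy at most*

$$W_a-c\,e_a\delta^{-5/2}.$$

*In the inner half-channel of each face $f$, it coincides with a field $J_f$ that is the same for both cells adjoining $f$. This field is defined throughout the channel and has net flux $A_fn_f^T$. On either side its energy is at most $E/2+C\delta^{-1/2}$, of which $O(\delta^{-1/2})$ lies outside the inner channel.*

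*Proof.* We construct $J_f$ first and then join these fields inside the cell.

*(i) The field $J_f$.* Choose a unit equilateral triangle $f^0$ with the same plane and circumcentre as $f$, and with vertices $r_0u_i^0$ within $Ce_f$ of those of $f$. It determines an fcc lattice once the tetrahedron is placed on the same side as in $X$. In the channel of that lattice $|w|\le Cz_0^2$, so

$$|w-r_fu_i|^2-|w-r_0u_i^0|^2\ge2r_0e_f-C|w|e_f\ge e_f .\tag{9}$$

The ideal channel thus lies inside the real one, with a margin. We use the margin by widening the ideal channel:

$$(w,z)\mapsto(m(z)w,z),\qquad m=1+\kappa\,(1-|z|/\sqrt\delta)_+,\qquad\kappa=\frac{e_f}{20\delta}.$$

Where $m\ne1$ we have $|w|\le9\delta$. Points therefore move by at most $0.45e_f$, and by (9) they remain in the real pore.

Transport $J^0$ by this map. Here and below, transport by a map $\Phi$ means the Piola transform $(D\Phi)J/\det D\Phi$, which preserves net fluxes and zero divergence. The energy becomes

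$$\int\Big(\frac{|J^0_z|^2}{m^2}+\Big|J^0_w+\frac{m'}m\,wJ^0_z\Big|^2\Big)\,dw\,dz .$$

Since $1-m^{-2}\ge m-1$, the first term decreases on each side by at least

$$\int_0^{\sqrt\delta}(m-1)\frac{A_0^2}{S(z)}\,dz\ge c\kappa\delta^{-3/2}.$$

Since $|m'w|\le9\kappa\sqrt\delta$, the second term increases by at most $C\kappa\delta^{-1}$. Widening therefore saves at least $c\,e_f\delta^{-5/2}$ on each side.

Let $J_f$ be the widened flux multiplied by $A_f/A_0=1+O(\delta)$. Its stated properties follow from Lemma 2.

*(ii) The regular cell.* By (C) there is a regular cell $a^0$, with centre $o$, within $Ce_a$ of $a$. Let $z_f$ denote the distance to its face $f$. For small $z_0$ and $\delta$, the pore points of $a^0$ with $z_f<3z_0$ lie in the channel of that face. Call the part of the pore where all $z_f>z_0$ the *chamber*.

Following Rogers [15], divide $a^0$ into simplices spanned by a vertex $x$, an edge midpoint, a face centre and $o$. In each of them $x$ is a nearest centre. A point is $p=x+\sum t_kl_k$, with orthogonal vectors $l_k$ and $1\ge t_1\ge t_2\ge t_3\ge0$. Hence

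$$(p-x)\cdot(o-p)=\sum_kt_k(1-t_k)|l_k|^2\ge0,\tag{10}$$

with equality only at the four corners of the simplex.

Moving towards $o$ therefore never reduces the distance to the nearest centre. Near the walls of the chamber it increases that distance at a rate bounded below. In particular the chamber is uniformly star-shaped about $o$, and (D) holds in it with a uniform constant.

*(iii) Matching the currents.* Let $g_f$ be the rigid motion that takes the face of $a^0$ to $f^0$, and let $O_f$ be its rotation part. On $a^0$, $g_f$ is within $Ce_a$ of the identity. Multiply the flux $J^0$ in $a^0$ on the right by

$$I+\sum_f\chi(z_f)\Big(\frac{A_f}{A_0}O_f^T-I\Big).$$

The outflow through face $f$ becomes $A_fn_f^T$, where $n_f$ is the outward normal of the real cell $a$. These outflows sum to zero.

The divergence created lies in the chamber, has zero integral and has norm at most $Ce_a\delta^{-3/4}$. Remove it by (D). The energy is now at most $(1+Ce_a)W_a$.

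*(iv) Mapping into the real pore.* Let $\tilde\chi(z)$ be a Lipschitz cutoff equal to 1 for $z\le5z_0/2$ and to 0 for $z\ge3z_0$. For a large constant $M$, apply in turn the maps

$$p\mapsto p+Me_a\Big(1-\sum_f\chi(z_f)\Big)(o-p),\qquad p\mapsto p+\sum_f\tilde\chi(z_f)\,(g_fp-p).$$

Each differs from the identity by a map with Lipschitz constant $O(e_a)$. They are therefore injective and change the energy by a factor $1+O(e_a)$.

We check that the image lies in the real pore.

- A pore point with some $z_f<2z_0$ remains in the ideal channel under the first map, by (10). The second map moves it by $g_f$, and (9) places it in the real pore.
- Any other pore point has clearance at least $cMe_a$ after the first map, by (10). For large $M$ this exceeds the displacement of the vertices plus that of the second map. Centres that are not vertices of $a$ remain a fixed distance away from this part of the pore.

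The image also lies inside $a$. For $z_f<z_0$ the composite map is $g_f$, so the transported flux there is $A_f/A_0$ times the exact flux of the lattice of $f^0$. Widening as in (i) turns it into $J_f$. The total energy is at most

$$(1+Ce_a)W_a-c\,e_a\delta^{-5/2}.$$

Since $W_a=O(\delta^{-3/2})$, the negative term dominates the increase. ∎

## 4. Results

The first result needs neither saturation nor small $s$. Let $r_*$ be the least distance from a Voronoi edge to a centre. By (4), $r_*\ge r_0$.

**Theorem 1.** *For every arrangement with $s>0$,*

$$K\ge(1-R/r_*)^2\,I\ge s^2I .\tag{11}$$

*Proof.* Put $t=1-R/r_*$. We use two kinds of cells of Edelsbrunner's mixed complex [16]:

- the shrunken Delaunay cells $(1-t)v_a+t\,a$;
- the right prisms $(1-t)[v_a,v_b]+t\,f$ that join them.

Each of their points has the form $p=(1-t)v+ty$. Here $v$ lies on a Voronoi edge, at distance $r\ge r_*$ from $X$, and $y$ is in the convex hull of the centres nearest to $v$. Thus $|p-v|\le tr$, and $p$ is at least $(1-t)r\ge R$ from every centre.

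Two such pairs satisfy $(v-v')\cdot(y-y')\ge0$, since this holds for nearest centres. Hence $p$ determines $v$ and $y$, and the cells do not overlap.

Set $J=j/t^2$ in the shrunken cells, $J=(n_f\cdot j)n_f/t^2$ in the prisms, and $J=0$ elsewhere. Normal components match at all interfaces, so $J$ is admissible. By (3), its mean is

$$\frac{t^3+t^2(1-t)}{t^2}\,j=j,$$

and its mean square is $[t^3+t^2(1-t)]|j|^2/t^4=|j|^2/t^2$. Now apply (1). ∎

For example, every packing of equal hard spheres has $K\ge7/4-\sqrt3>0.0179$ in every direction. The range $s>0$ cannot be extended, because fcc is sealed at $s=0$.

**Theorem 2.** *There is an absolute constant $s_0>0$ such that, for $0<s<s_0$ and every arrangement $X$,*

$$\bar K(X)\ge K_{\rm fcc}=\frac6\pi s^{3/2}[1+O(s)].\tag{12}$$

*Equality holds only if $X$ is an fcc lattice with nearest-neighbour distance $d$. If $X$ is saturated, has relative density $\nu=N/(\sqrt2|Q|)\le1$, and has $N_D$ defective particles in the sense defined below, then*

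$$\bar K(X)\ge\frac{K_{\rm fcc}}{\nu\,(1-cN_D/N)}.\tag{13}$$

*Proof.* Assume first that $X$ is saturated. The use of (B) to separate crystalline regions from defects follows Flatley and Theil [13].

*Step 1: classification of the particles.* Call a throat *narrow* if $e_f\le\sqrt\delta$, and *tight* if $e_f\le\delta/20$. Then:

- $q_f>0.92$ for tight throats;
- $q_f<0.93$ for throats that are not tight;
- $q_f\le\delta^{3/4}$ for throats that are not narrow.

Consider the narrow throats at a particle $x$. As $\delta\to0$, any limit of their other vertices is a configuration as in (B), and each throat gives a different pair at distance 1. By compactness, for small $\delta$ there are at most 24 narrow throats at $x$. If there are 24, their other vertices are within $o(1)$ of a cuboctahedron or a twisted cuboctahedron.

Call $x$ *cubic* or *twisted*, respectively, if it has 24 tight throats. Otherwise call it *loose*. Twisted and loose particles are the defective ones. We have

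$$\sum_{f\ni x}q_f\le\begin{cases}24+o(1)&\text{for every }x,\\23.93+o(1)&\text{for loose }x.\end{cases}\tag{14}$$

Call $x$ *interior* if all particles within distance 10 of it are cubic. At most $CN_D$ particles are not interior.

An exact cuboctahedral shell is determined by its centre, one neighbour and their four common neighbours. Adjacent exact shells therefore belong to the same fcc lattice, and that lattice leaves no room for further centres. By compactness again, within distance 5 of an interior particle $X$ is within $o(1)$ of an fcc lattice.

Call the eight tetrahedra and six octahedra at an interior particle *crystalline*, and let $G$ be the union of all crystalline cells. These cells do not overlap, their vertices are cubic, and Lemma 3 applies to them. The set $G$ contains the Voronoi cells of the interior particles, so its complement has volume at most $CN_D$ per period.

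*Step 2: twisted particles.* Start with the uniform currents. Let $x$ be twisted, and let $y$ be a neighbour in the approximate mirror plane of its shell. Exactly four narrow throats contain the bond $xy$. Around the bond they lie at angles $0$, $\pi$ and $\pm\arccos(1/3)$, up to $o(1)$.

Their dual edges belong to the boundary of the Voronoi face between $x$ and $y$. Orient that polygon, and let $n_f$ be the directions of the four edges. They are the four directions above rotated by a right angle, so

$$\Big|\sum n_f\Big|=\frac23+o(1),\qquad\Big|\sum q_fn_f\Big|\ge\frac23-4(0.08)-o(1)>\frac13 .$$

Add a circulating current $\lambda^T$ around the polygon, with $\lambda=-\sum q_fA_fn_f/\sum q_f$. This preserves Kirchhoff's law and the mean. It lowers $\omega\sum q_f|F_f|^2$ on the four edges by

$$\omega\,\frac{\big|\sum q_fA_fn_f\big|^2}{\sum q_f}\ge\frac E{40}.$$

The other edges of the polygon are not narrow and contribute a change $o(E)$.

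Do this for a maximal periodic family of twisted particles at mutual distances greater than 4. The family contains a fixed fraction of the twisted particles, and its loops share no edge. No face of a crystalline cell is affected, since such a face has only cubic vertices. Apply Lemma 1 to the resulting currents.

*Step 3: insertion of the exact flux.* In each crystalline cell, replace this flux by that of Lemma 3. The faces of these cells are covered by the balls except in their channels, so only the channels need matching. Across a face between two crystalline cells both sides equal $J_f$.

At a face on the boundary of $G$, replace $H_fF_f$ on the outer side by $\chi J_f$. The two fields have the same net flux. By (D), a correction in the outer zone $Z^\pm$ restores the original divergence there. By Lemma 3 the correction has energy $O(\delta^{-1/2})$, and this half-channel has energy at most $E/2+O(\delta^{-1/2})$.

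The new flux is admissible, and its mean is still $I$. To see this, note that the change is divergence-free and has zero net flux through each face concerned. Its integral over a modified cell or half-channel is thus a sum of first moments of its normal flux about the circumcentres of those faces. These moments cancel in pairs.

*Step 4: the energy.* Share the energy of each crystalline cell equally among its vertices. Share that of each half-channel outside $G$ equally among its three vertices, and count the saving of Step 2 separately. Leave aside for the moment the negative terms in Lemma 3.

An interior particle receives one quarter of eight tetrahedra and one sixth of six octahedra. This is at most $W_0$, with no error term.

For any other particle, Lemma 2 shows that a crystalline cell contributes at most $E/6+o(E)$ for each of its faces at that particle. A half-channel outside $G$ contributes at most $E/6+o(E)$ if it adjoins $G$, and $q_fE/6+o(E)$ otherwise. By (14), the particle receives at most $8E+o(E)=W_0+o(E)$. If it is loose, it receives at most $W_0-E/50$.

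The remaining energy, that of $B$ outside $G$ and its cross terms, is $o(E)N_D$. Only $CN_D$ particles carry an error term, so for small $\delta$ these errors are absorbed by the savings at loose and twisted particles. Restoring the negative terms of Lemma 3 gives

$$W\le NW_0-cEN_D-c\,\delta^{-5/2}\sum_{a\subset G}e_a .\tag{15}$$

Equations (2), (8) and (15) give (13), and (A) then gives (12). Equality in (12) requires $N_D=0$ and every $e_a=0$. All shells are then exact cuboctahedra, so $X$ is fcc.

*Step 5: unsaturated arrangements.* Add centres periodically until $X$ is saturated. This cannot increase $K$, so (12) holds in general.

Suppose equality held for an unsaturated $X$. Then $X$ would be fcc with vacancies, and $J^0$, extended by zero, would be a minimizer for $X$ as well. A minimizer is curl-free and divergence-free in the pore, and hence analytic there. But $J^0$ vanishes near a vacant site, and the pore of $X$ connects that site to the adjoining tetrahedral chambers. So $J^0$ would vanish in those chambers and their channels, contrary to Lemma 2. ∎

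Each eigenvalue of $K^{-1}$ is at most its trace. Theorem 2 therefore also gives $K\ge(K_{\rm fcc}/3)\,I$, which bounds the diffusivity normal to a film of any texture.

The effect of strong disorder can be given with explicit constants. For a saturated film, let $T=(3/N)\sum q_f$ be the mean weighted number of throats at a particle. It equals 24 in a close packing. Equations (2), (7) and (8) give

$$\bar K\ge\frac{K_{\rm fcc}}{\nu\,(T/24+Cs)}.\tag{16}$$

For instance, near closure a film with half this number of throats is, to leading order, at least twice as permeable as fcc.

These bounds can be compared with the trends in [2]. There the pair energy is $k_BT(\sigma/r)^n$, with $n$ increasing with the AA content. Treating the steep permeant–particle repulsion of that model as a hard exclusion gives $R=0.505\sigma$. If no pair energy in the film exceeds $Uk_BT$, then $d\ge\sigma U^{-1/n}$, and Theorem 1 gives

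$$K\ge\big(1-0.875\,U^{1/n}\big)_+^2\;I .\tag{17}$$

For $U>1$ this floor rises with $n$, whatever the drying history. The voids cannot be sealed unless some pair is compressed to at least $9\,k_BT$ for $n=16.6$, or $11\,k_BT$ for $n=18$. Transport through a hydrophilic polymer can only increase $K$, so the lower bounds remain valid in its presence.

The drying rate acts through the arrangement. Any disorder it leaves raises the bounds (13) and (16). If the film has no nearly equilateral contact triangles, then $r_*$ stays away from $r_0$, and (11) gives a floor that does not vanish as $s\to0$. This is consistent with the weak influence of the repulsion found in [2] for fast drying.

Finally, hcp has the same pore volume as fcc for $s>0$, because only pairs of nearest balls overlap. All its particles are twisted, so by (13) its $\bar K$ exceeds $K_{\rm fcc}$ by a fixed factor near closure. The pore volume available for water uptake therefore does not determine the permeability.

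## 5. Conclusions

In this work the relation between packing and permeability of a latex film is established for all periodic arrangements of equal particles, with cells of any size. The relative diffusivity is at least $(1-\sqrt3R/d)^2$ in every direction whenever $d>\sqrt3R$. Close to pore closure, the fcc lattice is the unique minimizer of its harmonic mean, and the minimum is $(6/\pi)(1-\sqrt3R/d)^{3/2}$ to leading order.

The constant $s_0$ has not been evaluated, and optimality of fcc is not claimed for undeformed hard spheres. For a single direction in a textured film, the bound near closure is sharp only within a factor of three. The arrangement with least pore volume is a separate problem [17] and is not determined here.
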